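\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Retrieving Complete Ultrafast Two-Photon Spectral Amplitudes\\
from START-STOP Histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that histograms of the signal-idler delay behind an optical fibre of
variable length determine both the modulus and the phase of the two-photon
spectral amplitude. This holds in the standard model of pulsed type-II
down-conversion, outside symmetric group-velocity matching, and requires no
filters, trigger, reference field, modulator or detector calibration. The
information missing from the coincidence peak is supplied by an accidental side
peak. With one fibre per photon, the crystal model can be replaced by a condition
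on the measured joint spectrum, and calibrated detectors then also certify the
purity of the state.
\end{abstract}

A photon pair born in pulsed spontaneous parametric down-conversion (SPDC) is
described by one complex function of two frequencies, its two-photon spectral
amplitude (TPSA)~\cite{Grice}. The Schmidt coefficients of this function give the
entanglement of the pair and the purity of a heralded photon~\cite{Law}. They
depend on its phase as well as on its modulus. A chirped pump, for example,
entangles photons whose joint spectrum shows no correlation.

The modulus can be measured in many ways~\cite{reviews}. One of the simplest uses
a dispersive fibre to convert frequency into arrival time~\cite{Valencia}. Timing
both photons against the pump pulse then gives the joint
spectrum~\cite{Avenhaus}. Brida \emph{et al.}~\cite{Brida} dispensed with this
trigger and recorded only the START-STOP delay between the photons. From one
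unfiltered and two filtered histograms they obtained a projection and two
cross-sections of the joint spectrum, and hence its tilt and a width ratio that
estimates the entanglement.

The phase has called for more elaborate means: nonlinear optical
gating~\cite{MacLean}, spectral shearing by electro-optic~\cite{Davis} or
cross-phase modulation~\cite{Xue}, a seed beam~\cite{Jizan}, a reference
pulse~\cite{Thekkadath} or a reference biphoton~\cite{Faruque}. Interference of
the two photons with each other~\cite{Chen} is passive. However, like any
measurement on one pair without a time reference, it cannot see a phase that
depends on the sum frequency. Fibre tomography has been proposed for states of a
few known time bins~\cite{Sedziak}. Closest to our approach is its spatial
counterpart~\cite{Dehghan}, where the pump and phase-matching functions are
retrieved numerically from two propagation planes, with the positions of both
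photons resolved.

In this paper we prove that the set-up of Ref.~\cite{Brida}, with the filters
removed and the fibre length made variable, already yields the complete complex
TPSA. The new element is the use of a side peak of the histogram, formed by
photons from different pump pulses. We show first that a single far-field
histogram gives the whole joint spectrum (A). Varying the length adds the phase,
even if the tilt, the poling profile and the detector response are all unknown
(B). We then bound the errors of a measurement with two lengths. Finally, we
treat two independent fibres, for which no crystal model is needed (C). To our
knowledge, no earlier method obtains the full TPSA from delay histograms alone.
We borrow the ideas of phase-space tomography~\cite{tomography}, of phase
retrieval from an intensity derivative~\cite{Teague} and of self-calibration by
known defocusing~\cite{Gonsalves}. The work is purely theoretical.

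Let $F(\Omega_s,\Omega_i)$ be the normalized TPSA, where $\Omega_{s,i}$ are the
signal and idler detunings. More generally, let $\rho$ be the density matrix of
the pair and $\rho_{s,i}$ those of the single photons. We assume low gain, one
spatial mode per photon, frequency-independent losses and no background. The
pulses are identical, independent and periodic, and far enough apart for the
peaks of the histogram to be separated. The central peak is then the distribution
of $t_s-t_i$ in the state $\rho$. A side peak, shifted back by the period, is the
distribution of $t_s-t_i$ in the state $\rho_s\otimes\rho_i$. Both are convolved
with the same detector response, whose characteristic function $J(\xi)$ does not
depend on the fibre length.

The arrival times are the operators $t_{s,i}=-i\,\partial/\partial\Omega_{s,i}$,
so $e^{i\xi t_s}$ shifts the argument $\Omega_s$ by $\xi$. Fibres of lengths
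$l_{s,i}$ multiply $F$ by $e^{il_sk_s(\Omega_s)+il_ik_i(\Omega_i)}$. The
characteristic functions of the normalized central and side peaks are therefore
\begin{equation}
C(\xi)=J(\xi)\iint \dd\Omega_s\dd\Omega_i\,M_\xi\,e^{i\Phi},\qquad
D(\xi)=J(\xi)\iint \dd\Omega_s\dd\Omega_i\,\widetilde M_\xi\,e^{i\Phi},
\label{peaks}
\end{equation}
where, with $\Omega^{\pm}\equiv\Omega\pm\xi/2$,
\begin{equation}
\begin{gathered}
M_\xi=\rho(\Omega_s^+,\Omega_i^-;\Omega_s^-,\Omega_i^+),\qquad
\widetilde M_\xi=\rho_s(\Omega_s^+;\Omega_s^-)\,\rho_i(\Omega_i^-;\Omega_i^+),\\
\Phi=l_s[k_s(\Omega_s^+)-k_s(\Omega_s^-)]-l_i[k_i(\Omega_i^+)-k_i(\Omega_i^-)].
\end{gathered}
\label{kernels}
\end{equation}
No far-field approximation has been made. Until further notice both photons share
one fibre with quadratic dispersion. Setting $\beta\equiv k''l$, we have
$\Phi=\beta\xi(\Omega_s-\Omega_i)$, and the fibre simply replaces $t_{s,i}$ by
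$t_{s,i}+\beta\Omega_{s,i}$. The value of the side peak is seen already from the
variances, when they exist. That of the side peak exceeds that of the central one
by $2\,\mathrm{Cov}(t_s+\beta\Omega_s,\,t_i+\beta\Omega_i)$, whatever the
response.

We say that a variable $x$ has \emph{exponential tails} if
$\langle e^{c|x|}\rangle<\infty$ for some $c>0$. Its characteristic function is
then analytic in a strip around the real axis, so it has isolated zeros and is
fixed by its values near the origin. Conversely, a characteristic function that
is analytic near the origin belongs to a variable with exponential
tails~\cite{Lukacs}.

In the standard model of type-II SPDC, the phase mismatch is linear in the
detunings and~\cite{Grice}
\begin{equation}
F=\alpha(S)\,\phi(K),\qquad S=\Omega_s+\Omega_i,\qquad K=p\,\Omega_s+q\,\Omega_i,
\qquad \phi(K)=\int\frac{\dd\tau}{\sqrt{2\pi}}\,g(\tau)e^{iK\tau}.
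\label{model}
\end{equation}
Here $\alpha$ is the pump amplitude. In terms of the group velocities in the
crystal, $p=(v_p^{-1}-v_s^{-1})/(v_i^{-1}-v_s^{-1})$ and $q=p-1$. We write
$p=m+\frac12$ and $q=m-\frac12$. The number $m$ sets the tilt of the TPSA, and
$m=0$ is the case of symmetric group-velocity matching. The function $g$ is the
profile of the nonlinearity along the crystal. It may be any complex
square-integrable function vanishing outside a finite interval, whose length $T$
is the signal-idler walk-off. Both $\alpha$ and $g$ have unit norm.

The state (\ref{model}) is a product in the variables $S$ and $K$. Their
conjugate times $t$ and $\tau$ obey
\[
t_s=t+p\tau,\qquad t_i=t+q\tau,\qquad \Omega_s=K-qS,\qquad \Omega_i=pS-K .
\]
Let us introduce the ambiguity functions
\begin{equation}
\begin{aligned}
\chi_\alpha(\xi,\eta)&=\langle e^{i(\xi t+\eta S)}\rangle
 =\int\dd S\,\alpha(S+\xi/2)\,\alpha^*(S-\xi/2)\,e^{i\eta S},\\
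\chi_\phi(\xi,\eta)&=\langle e^{i(\xi\tau+\eta K)}\rangle
 =\int\dd\tau\,g(\tau-\eta/2)\,g^*(\tau+\eta/2)\,e^{i\xi\tau},
\end{aligned}
\label{amb}
\end{equation}
and the characteristic function $A(\eta)\equiv\chi_\alpha(0,\eta)$ of the pump
spectrum. Behind the fibre, the signal arrives at $(t-q\beta S)+(p\tau+\beta K)$
and the idler at $(t+p\beta S)+(q\tau-\beta K)$. Hence
$C(\xi)=\cC(\xi,\beta\xi)$ and $D(\xi)=\cD(\xi,\beta\xi)$, where
\begin{align}
\cC(\xi,\eta)&=J(\xi)\,A(-2m\eta)\,\chi_\phi(\xi,2\eta),\label{central}\\
\cD(\xi,\eta)&=J(\xi)\,\chi_\alpha(\xi,-q\eta)\,\chi_\alpha(-\xi,-p\eta)\,
 \chi_\phi(p\xi,\eta)\,\chi_\phi(-q\xi,\eta).\label{side}
\end{align}
The pump phase is absent from (\ref{central}) but present in (\ref{side}).

Four transformations leave all the histograms unchanged, and we call them
\emph{trivial}. They are (i) a constant phase, (ii) delays of the two photons,
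their difference being compensated by a shift of the response, (iii) a common
shift of both frequencies, and (iv) the reflection
$F(\Omega_s,\Omega_i)\to F(-\Omega_i,-\Omega_s)$. The last one replaces
$\alpha(S),m,p,q$ by $\alpha(-S),-m,-q,-p$ and keeps $\phi$. None of the four
alters the Schmidt coefficients.

Consider first the far-field limit used in Ref.~\cite{Brida}. As
$\beta\to\infty$, the characteristic functions of the delay divided by $\beta$
tend to $\cC(0,\eta)$ and $\cD(0,\eta)$.

\medskip\noindent
(A) \emph{Let $m\ne0$, and let the pump spectrum have exponential tails. Suppose
that either the tilt is known and $g$ is arbitrary, or the crystal is uniform and
its length and the tilt are unknown. Then one unfiltered far-field histogram
determines $|F|^2$, up to trivial transformations.}
\medskip

To prove this, we form a combination of the two peaks from which the crystal
drops out. For small $\eta$,
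\begin{equation}
\ln\frac{\cD(0,\eta)}{\cC(0,\eta/2)^2}
=\ln\frac{A(-p\eta)A(-q\eta)}{A(-m\eta)^2}
=\sum_{n\ge2}(p^n+q^n-2m^n)\,\kappa_n\frac{(-i\eta)^n}{n!},
\label{cumulants}
\end{equation}
where $\kappa_n$ are the cumulants of the pump spectrum. The coefficient
\[
p^n+q^n-2m^n=2\sum_{1\le j\le n/2}\binom{n}{2j}\,4^{-j}\,m^{n-2j}
\]
is a sum of non-zero terms of one sign. If $m$ is known, Eq.~(\ref{cumulants})
therefore gives every $\kappa_n$ with $n\geq 2$, while $\kappa_1$ can be set to
zero by (iii). This fixes $A$. Equation~(\ref{central}) then gives
$\chi_\phi(0,\eta)$ away from isolated points, and everywhere by continuity.
Fourier inversion yields $|\alpha|^2$ and $|\phi|^2$.

For a uniform crystal, we use (iii) to centre $|\phi|^2$, so that
$\chi_\phi(0,\eta)=\max(0,1-|\eta|/T)$. The support of $\cC(0,\eta)$ gives $T$.
Equation~(\ref{central}) then gives $A(-m\eta)$ near the origin, and with it
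$m^2\kappa_2$. The coefficient of the $n=2$ term in (\ref{cumulants}) equals
$1/2$ for every tilt, so $\kappa_2>0$ is known separately. Thus $|m|$ is
determined. Its sign can be chosen by (iv), and we are back in the previous case.

Let us now vary the fibre length. Our main result is the following.

\medskip\noindent
(B) \emph{Consider sources (\ref{model}) with $m\neq0$, and let the pump
spectrum, the temporal intensity of the pump and the detector response have
exponential tails. Take any infinite set of lengths bounded away from zero; it
may lie within an arbitrarily short interval. Then the central peaks and one side
peak per length determine $\alpha$, $g$, $m$ and $J$, up to trivial
transformations. In particular, they determine the complex TPSA up to these
transformations, and all its Schmidt coefficients exactly.}
\medskip

Suppose that two sets $(\alpha_j,g_j,m_j,J_j)$, $j=1,2$, give the same peaks.
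Since $g$ has bounded support, $\chi_\phi$ is an entire function of $\xi$, of
exponential type. The function $\chi_\alpha$ has a time-domain representation
like the second line of (\ref{amb}). By the Cauchy-Schwarz inequality, it is
analytic in $\xi$ in a strip around the real axis. The same then holds for $\cC$
and $\cD$. For fixed $\eta\ne0$, the data give these functions at the points
$\xi=\eta/\beta$, which form a bounded infinite set. By the identity theorem,
$\cC_1=\cC_2$ and $\cD_1=\cD_2$ for all real $\xi$ and $\eta$, the value $\eta=0$
following by continuity. We shall identify in turn the response, the crystal, the
tilt and the pump phase.

We start with the response. Put $a_j(\eta)\equiv A_j(-m_j\eta)$ and
$\chi_j\equiv\chi_{\phi_j}$. The equality of the central peaks reads
$J_1(\xi)a_1(\eta)\chi_1(\xi,\eta)=J_2(\xi)a_2(\eta)\chi_2(\xi,\eta)$. For small
$\xi$ we divide it by the same equality at $\eta=0$ and obtain
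\begin{equation}
a_1(\eta)\,\chi_1(\xi,\eta)=u(\xi)\,a_2(\eta)\,\chi_2(\xi,\eta),\qquad
u(\xi)\equiv\frac{\chi_1(\xi,0)}{\chi_2(\xi,0)} .
\label{ratio}
\end{equation}
This extends to all complex $\xi$ as an identity between meromorphic functions.
If $u$ vanished at some $\xi_0$, then $\chi_1(\xi_0,\eta)$ would vanish for all
$\eta$ apart from the isolated zeros of $a_1$. But by (\ref{amb}),
$\chi_1(\xi_0,\eta)$ is the cross-correlation of $g_1e^{i\xi_0\tau/2}$ and
$g_1^*e^{i\xi_0\tau/2}$, two non-zero functions of bounded support. Its Fourier
transform in $\eta$ is a product of two non-zero entire functions and cannot
vanish identically. So $u$ has no zeros and, by exchanging the two sources, no
poles.

The functions $\chi_j(\xi,0)$ thus have the same zeros with the same
multiplicities, and both equal $1$ at the origin. Hadamard's factorization
theorem gives $u=e^{i\tau_0\xi}$, where $\tau_0$ is real because
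$u(-\xi)=u^*(\xi)$ on the real axis. Translating $g_2$ by $\tau_0$ and the second
response by $-\tau_0$ is a transformation of type (ii). After it, $u=1$. Hence
$J_1=J_2$ near the origin, and everywhere by analyticity. It is the finite length
of the crystal that has separated the biphoton from the detector.

Next comes the crystal. Inverting the Fourier transform over $\xi$ in
(\ref{ratio}), we find, for every $\eta$ and almost every $\tau$,
\begin{equation}
a_1(\eta)\,g_1(\tau)\,g_1^*(\tau+\eta)=a_2(\eta)\,g_2(\tau)\,g_2^*(\tau+\eta).
\label{products}
\end{equation}
At $\eta=0$ this gives $|g_1|=|g_2|$. On the set $E$ where $g_1\ne0$, the ratio
$z=g_1/g_2$ has unit modulus and obeys, for almost all $\tau,\tau'\in E$,
\[
z(\tau)\,z^*(\tau')=b(\tau'-\tau),\qquad b\equiv a_2/a_1 .
\]
Applying this to triples of points of $E$, we see that $b(x)b(y)=b(x+y)$ on a set
of positive area in the $(x,y)$ plane. With the denominators cleared, this is an
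identity between real-analytic functions, so it holds everywhere. Differentiation
at $y=0$ gives $b(\eta)=e^{iK_0\eta}$, where $K_0$ is real because the $a_j$ are
characteristic functions. It follows that $z(\tau)e^{iK_0\tau}$ is constant on
$E$, even if $E$ has gaps. In other words, $\phi_1(K)=\phi_2(K-K_0)$ up to a
constant phase. Shifting both frequencies of the second source by $K_0/(2m_2)$
multiplies $a_2$ by $e^{-iK_0\eta}$ and, together with (i), makes $\phi_1=\phi_2$
and $a_1=a_2$.

The tilt now follows as in (A). From $a_1=a_2$, the product $m^2\kappa_2$ is the
same for both sources. By the $n=2$ term of (\ref{cumulants}), so is $\kappa_2$.
Hence $|m_1|=|m_2|$. The reflection (iv) changes neither $\phi$ nor $a$, so we
can take $m_1=m_2>0$. Then $A_1=A_2$, that is, $|\alpha_1|=|\alpha_2|$.

It remains to find the pump phase. For small $\eta$, define
$\gamma(\eta)\equiv-i\,\partial_\xi\ln\chi_\alpha(\xi,\eta)|_{\xi=0}$. By
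(\ref{amb}),
\begin{equation}
A(\eta)\,\gamma(\eta)=\int\dd S\;\im(\alpha^*\alpha')\,e^{i\eta S}.
\label{current}
\end{equation}
The number $\gamma(0)$ is the mean time of the pump pulse, which we set to zero
by a common delay of both photons. Because $p-q=1$, both the response and the
crystal cancel in the following combination of the data:
\begin{equation}
r(\eta)\equiv-i\,\frac{\partial}{\partial\xi}
\ln\frac{\cD(\xi,\eta)}{\cC(\xi,\eta/2)}\bigg|_{\xi=0}
=\gamma(-q\eta)-\gamma(-p\eta).
\label{r}
\end{equation}
For $m>0$ we have $|q|<p$, and a telescoping sum solves (\ref{r}):
\begin{equation}
\gamma(-p\eta)=-\sum_{n=0}^{\infty}r\big((q/p)^n\eta\big).
\label{series}
\end{equation}
The left side of (\ref{current}) is therefore the same for both sources near
$\eta=0$. The right side is analytic in a strip, by the Cauchy-Schwarz
inequality. Hence the sources share the function
$\im(\alpha^*\alpha')=|\alpha|^2(\arg\alpha)'$. On an interval free of zeros,
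$\alpha_1$ and $\alpha_2$ thus differ only by a constant phase. Both are
real-analytic, since the pulses have exponential tails in time, so the same holds
everywhere. This proves (B).

The last step allows the pump spectrum to have zeros, as it does for the double
pulses of Ref.~\cite{Brida}. In the excluded case $m=0$, the pump enters the data
only through $|\chi_\alpha|^2$. We do not settle that case for a common fibre; it
is covered by (C) below.

In practice only a few lengths are available, and the detectors are much slower
than the biphoton. Suppose that the tilt and the response are known.
Equations~(\ref{central}), (\ref{cumulants}) and
(\ref{current})--(\ref{series}), together with
\[
-i\,\partial_\xi\big[\cC(\xi,\eta/2)/J(\xi)\big]_{\xi=0}
=A(-m\eta)\int\dd K\;\im(\phi^*\phi')\,e^{i\eta K},
\]
then form an explicit inversion. Its only inputs are $f(0)$ and $f'(0)$, where
$f(\xi)$ stands for $\cC/J$ or $\cD/J$ at a given $\eta$. Two lengths, $l$ and
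$l/2$, sample $f$ at $\xi_1\equiv\eta/\beta$ and at $2\xi_1$. For $\eta\neq0$
they provide the estimates
\begin{equation}
f(0)\approx2f(\xi_1)-f(2\xi_1),\qquad
f'(0)\approx\frac{f(2\xi_1)-f(\xi_1)}{\xi_1}.
\label{two}
\end{equation}

To bound their errors, write $f(\xi)=\langle U\rangle$ with the unitary operator
$U=e^{i\xi X/2}e^{i\eta(\Omega_s-\Omega_i)}e^{i\xi X/2}$, where $X=t_s-t_i$ is
the delay before the fibre. The average is taken in $\rho$ or in
$\rho_s\otimes\rho_i$. Then $f''=-\frac14\langle X^2U+2XUX+UX^2\rangle$, and the
Cauchy-Schwarz inequality gives $|f''|\le\tau_*^2\equiv\langle X^4\rangle^{1/2}$.
By Taylor's theorem, the systematic errors in (\ref{two}) are at most
$\xi_1^2\tau_*^2$ and $\frac32|\xi_1|\tau_*^2$. A characteristic function
estimated from $N$ independent counts has a mean-square error of at most $1/N$.
If the response has standard deviation $\sigma$, then
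$|J(\xi)|\ge1-\sigma^2\xi^2/2\ge1/2$ for $|\xi|\le1/\sigma$. For
$|\xi_1|\le1/(2\sigma)$, the total rms errors therefore obey
\begin{equation}
\Delta f(0)\le\xi_1^2\tau_*^2+\frac{2\sqrt5}{\sqrt N},\qquad
\Delta f'(0)\le\frac32|\xi_1|\tau_*^2+\frac{2\sqrt2}{|\xi_1|\sqrt N}.
\label{errors}
\end{equation}

The quantity $f'(0)$ is a Fourier component of the group delay, weighted with the
spectrum. At $|\xi_1|=1/(2\sigma)$, its error is at most
$3\tau_*^2/(4\sigma)+4\sqrt2\,\sigma/\sqrt N$. In Ref.~\cite{Brida},
$\beta=21.5$~ps$^2$ and the response had a FWHM of $90$~ps, which for a Gaussian
shape means $\sigma=38$~ps. This choice of $\xi_1$ then corresponds to
$\eta=0.28$~ps. For $\tau_*=0.5$~ps and $N=10^8$, the two terms are $5$~fs and
$22$~fs. Here $N$ is the number of counts per peak. The side peak fills more
slowly than the central one, by the pair probability per pulse.

The bounds (\ref{errors}) concern the inputs of the inversion, for purely
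quadratic dispersion. We claim no uniform stability bound for $F$ itself. Indeed,
$\chi_\phi$ vanishes for $|\eta|\ge T$, so pump coherence at delays beyond
$T\max(|p|,|q|)$ is reached only by analytic continuation, which is sensitive to
noise. We also leave open whether finitely many lengths can give exact uniqueness
in (B). Without the tail conditions they cannot determine the pump. They involve
only finitely many of its quadrature distributions, and for any finite set of
quadratures there are two orthogonal states with the same
distributions~\cite{Fang}.

The scaling $\sigma/\sqrt N$ cannot be beaten by adding a trigger, filters or any
other time-invariant linear optics acting on each photon separately. We show this
by the purification method~\cite{Escher}. Let each detector have independent
Gaussian jitter of variance $\sigma^2/2$. Write
$\boldsymbol\Omega=(\Omega_s,\Omega_i)$, and compare $F$ with $Fe^{i\theta}$,
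where $|\nabla\theta|\le\delta\le\sigma$. Such optics commutes with delays, so
the jitter can be applied to the state itself. It multiplies $\rho$ by
$e^{-\sigma^2|\boldsymbol\Omega-\boldsymbol\Omega'|^2/4}$. Let $B^2$ be the
centred normal density in the plane with variance $1/(2\sigma^2)$ per axis. The
two jittered states are obtained by tracing over an auxiliary variable
$\mathbf y$ in
\[
F(\boldsymbol\Omega)\,B(\mathbf y-\boldsymbol\Omega)\qquad\text{and}\qquad
F(\boldsymbol\Omega)\,B(\mathbf y-\boldsymbol\Omega)\,
e^{i\theta(\boldsymbol\Omega)-i\theta(\mathbf y)} .
\]
The real part of their overlap is
$\langle\cos[\theta(\boldsymbol\Omega)-\theta(\mathbf y)]\rangle
\ge1-\delta^2/(2\sigma^2)$. For $N$ pairs, the trace distance is then at most
$[1-(1-\delta^2/2\sigma^2)^{2N}]^{1/2}\le\sqrt N\delta/\sigma$. Telling the two
states apart with probability $3/4$ thus requires $N\ge\sigma^2/(4\delta^2)$.

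In the last part of the paper, we drop the model (\ref{model}) and give each
photon its own fibre. The dispersion laws must be known but need not be
quadratic. We require only that $k_{s,i}''$ be continuous, bounded and non-zero.
For $\xi\ne0$, the two square brackets in (\ref{kernels}) are then strictly
monotonic in $\Omega_s$ and $\Omega_i$, respectively. Taken as new variables,
they turn (\ref{peaks}) into Fourier transforms with arguments $(l_s,-l_i)$.
Consequently, the histograms for all real $l_s,l_i$ determine $JM_\xi$ and
$J\widetilde M_\xi$. A negative length means a medium of opposite dispersion. If
the photon frequencies are known to have exponential tails, any open set of
positive lengths is enough. The brackets grow at most linearly, so (\ref{peaks})
is then analytic in the lengths. Filters in the two arms would only replace
$e^{i\Phi}$ by another known function, and so could not add to this information.

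It is convenient to borrow a term from statistics~\cite{Lehmann}. Let $\mathbb E$
denote averaging with the joint spectrum $P=|F|^2$. We call $P$ \emph{complete}
if the only real function $h(S)$ with $\mathbb E\,h^2<\infty$ and
\begin{equation}
\mathbb E[h\,|\,\Omega_s]=\mathbb E[h\,|\,\Omega_i]=0
\label{complete}
\end{equation}
is $h=0$. This is a condition on the modulus alone, which is itself measured.

\medskip\noindent
(C) \emph{Let $F$ be any TPSA whose arrival times have exponential tails. Suppose
that a second source gives the same two-fibre histograms, and that it is either
an arbitrary mixed state seen with the same response, or a pure state seen with
an arbitrary response. Up to delays, it is then a mixture of amplitudes
$w_\lambda(S)F$ with $\sum_\lambda|w_\lambda(S)|^2=1$. If $|F|^2$ is complete,
it is the pure state $F$, up to delays.}
\medskip

Write the second state as a mixture of unnormalized amplitudes $G_\lambda$, and
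collect them into a vector function $G$. Its kernels (\ref{kernels}) equal those
of $F$ multiplied by $c(\xi)=J_1(\xi)/J_2(\xi)$, which is defined and continuous
for small $\xi$. The kernels are continuous in $\xi$ in the $L^1$ norm, so the
limit $\xi\to0$ gives $\|G\|=|F|$. By the tail condition, $F$ is real-analytic,
and hence non-zero almost everywhere. We can therefore write $G=Fw$ with a unit
vector $w$. The central peaks say that, for small $\xi$ and almost all
frequencies,
\begin{equation}
\big\langle w(\Omega_s,\Omega_i),\,w(\Omega_s+\xi,\Omega_i-\xi)\big\rangle=c(\xi).
\label{shift}
\end{equation}
If the responses are equal, $c=1$. If the second state is pure, $w$ is a number
of unit modulus, and (\ref{shift}) gives $c(\xi+\xi')=c(\xi)c(\xi')$. Then
$c=e^{i\tau_0\xi}$, which a delay of the signal photon reduces to $1$. Unit
vectors with scalar product $1$ are equal. So $w$ is invariant under small
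shifts at fixed $S$, and therefore under all such shifts. Thus $w=w(S)$, which is
the first claim.

We turn to the side peaks. The kernels $\widetilde M_\xi$ of the two sources now
agree for small $\xi$, and so do their integrals
$\langle e^{i\xi t_s}\rangle\langle e^{-i\xi t_i}\rangle$. For the first source
this function is analytic. Hence, for the second source too, the difference of
two independent times $t_s$ and $t_i$ has exponential tails, and then so has each
of them. Moreover, $\mathrm{Var}\,t_s+\mathrm{Var}\,t_i$ is the same for both
sources. It follows from the tails that $G$ is real-analytic, and $w$ is smooth
wherever $F\ne0$. Define the real function $h(S)=-i\langle w,w'\rangle$. For a
derivative $\partial$ with respect to either frequency,
\begin{equation}
\im\langle G,\partial G\rangle-\im(F^*\partial F)=Ph .
\label{h}
\end{equation}
In particular, $|Fh|\le\|\partial G\|+|\partial F|$, so that
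$\mathbb E\,h^2<\infty$. Since both gradients are square-integrable, the equality
of the kernels $\widetilde M_\xi$ can be differentiated at $\xi=0$ in $L^1$.
With (\ref{h}), and with $P_{s,i}$ denoting the single-photon spectra, this gives
\[
P_s(\Omega_s)\,P_i(\Omega_i)\,
\big(\mathbb E[h\,|\,\Omega_s]-\mathbb E[h\,|\,\Omega_i]\big)=0 .
\]
The two conditional means depend on different variables, so both equal one
constant. A common delay of the photons removes this constant, and completeness
then gives $h=0$.

By (\ref{h}), the mean arrival times of the two sources now coincide. As
$\langle w,w'\rangle=0$, we also have
$\|\partial G\|^2=|\partial F|^2+P\|w'\|^2$. The sum
$\mathrm{Var}\,t_s+\mathrm{Var}\,t_i$ of the second source therefore exceeds that
of the first by $2\,\mathbb E\|w'\|^2$. Since the sums are equal, $w'=0$ wherever
$F\neq0$. Thus $G=Fw_0$, with a constant vector $w_0$, on some open set, and
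everywhere by analyticity. This proves (C).

Every joint spectrum $|\alpha(S)\phi(K)|^2$ whose pump spectrum has exponential
tails is complete, including those with $m=0$. Indeed, $K=\Omega_s+qS$, and the
Fourier transform of $P_s\,\mathbb E[h\,|\,\Omega_s]=0$ reads
\[
\chi_\phi(0,\eta)\int\dd S\;h(S)\,|\alpha(S)|^2e^{-iq\eta S}=0 .
\]
The first factor is non-zero near $\eta=0$, and the second is analytic in a
strip. For $q\ne0$ this forces $h=0$. For $q=0$ we have $p=1$, and the same
argument applies to the idler.

Some condition of this kind is unavoidable. In suitable units, take
\[
F_\pm\propto\Omega_s\Omega_i\,e^{-(\Omega_s^2+\Omega_i^2)/2}
\big(2+e^{\pm i\sqrt2\,S}\big).
\]
These amplitudes differ by a nonlinear phase that depends only on $S$, so they
have the same $M_\xi$. The pulse $\Omega e^{-\Omega^2/2}$ is orthogonal to its
copy delayed by $\sqrt2$, because
$\int\dd\Omega\,\Omega^2e^{-\Omega^2+i\Omega t}\propto(2-t^2)e^{-t^2/4}$. Each
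photon is thus in a $4:1$ mixture of the pulse and its copy. The sign enters
$\widetilde M_\xi$ only through the factor $|4+e^{\pm i\sqrt2\,\xi}|^2$, which
does not depend on it. All the histograms of $F_+$ and $F_-$ coincide.

In conclusion, START-STOP histograms behind a fibre contain much more than the
projection of the joint spectrum used in Ref.~\cite{Brida}. For the standard SPDC
model with $m\ne0$, and with a side peak included, a single far-field histogram
gives the whole joint spectrum if the tilt is known or the crystal is uniform. A
series of lengths gives the complex TPSA, its Schmidt coefficients and the
detector response at once. The group delay is read with an error scaling as
$\sigma/\sqrt N$, which no passive optics acting on the photons separately can
improve. With two fibres and calibrated detectors, a TPSA with exponential
temporal tails and a complete joint spectrum is singled out among all quantum
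states, pure or mixed.

\end{document}
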